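\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Prescribed curvature on noncompact manifolds]
{A short proof of an existence theorem for prescribed curvature problems on complete noncompact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yuan's theorem on complete conformal metrics with a prescribed function of the modified Schouten tensor. The solution is a limit of solutions on closed manifolds, so neither boundary estimates nor the theorem of Aviles--McOwen are needed. One application of the maximum principle gives the local upper bound, and a second gives the gradient and Hessian bounds together.
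\end{abstract}

\maketitle

\section{Introduction}

Which functions occur as a curvature of a complete metric in a given conformal class? For constant scalar curvature on a closed manifold this is the Yamabe problem, which always has a solution. On a complete noncompact manifold it may have none, by examples of Jin \cite{Jin}, and existence theorems such as \cite{AM2} require hypotheses at infinity. Fully nonlinear versions of the question have been studied since the work of Viaclovsky \cite{V}. For a large class of them, Yuan \cite{Y} found a condition at infinity that is necessary and sufficient for solvability. This article gives a simpler proof of his theorem.

Let $(M,g)$ be a complete noncompact Riemannian manifold of dimension $n\geq3$. For constants $\tau\in\mathbb{R}$ and $\alpha=\pm1$, put
\[
A_g^{\tau,\alpha}=\frac{\alpha}{n-2}\Big(Ric_g-\frac{\tau R_g}{2(n-1)}\,g\Big).
\]
Up to positive factors, this family contains $-Ric_g$ and the Einstein tensor. Given $0<\psi\in C^\infty(M)$, we seek a complete metric $\tilde g=e^{2u}g$ with
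\begin{equation}\label{main}
f\big(\lambda(\tilde g^{-1}A_{\tilde g}^{\tau,\alpha})\big)=\psi,\qquad
\lambda(\tilde g^{-1}A_{\tilde g}^{\tau,\alpha})\in\Gamma\quad\text{in }M,
\end{equation}
where $\lambda$ denotes the vector of eigenvalues. A metric satisfying the second condition is called \emph{admissible}.

The standing assumptions are those of \cite{Y}. The set $\Gamma$ is an open symmetric convex cone with vertex at the origin, which contains the positive cone and lies in $\{\sum\lambda_i>0\}$. The function $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is symmetric, concave and homogeneous of degree one, and
\[
f>0\ \text{ and }\ f_i:=\frac{\partial f}{\partial\lambda_i}>0\ \text{ in }\Gamma,\qquad
f|_{\partial\Gamma}=0,\qquad f(1,\dots,1)=1 .
\]

Two constants enter the hypothesis on $\tau$. The integer $\kappa_\Gamma$ is the largest number of negative entries of a vector in $\Gamma$. The number $\vartheta_\Gamma$ is any positive constant such that, for all $\lambda\in\Gamma$ with $\lambda_1\leq\dots\leq\lambda_n$,
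\begin{equation}\label{pue}
f_i(\lambda)\geq\vartheta_\Gamma\sum_j f_j(\lambda)\qquad\text{for }1\leq i\leq\kappa_\Gamma+1 .
\end{equation}
The explicit choice made in \cite{Y} is verified in Section \ref{sec2}. The hypothesis is
\begin{equation}\label{tau}
\begin{cases}
\tau<1&\text{if }\alpha=-1,\\
\tau>1+(n-2)(1-\kappa_\Gamma\vartheta_\Gamma)&\text{if }\alpha=1 .
\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.5]{Y}}]\label{thm}
Assume \eqref{tau}. Suppose that there are a complete admissible metric $\underline g=e^{2\underline u}g$ with $\underline u\in C^2(M)$, a compact set $K_0\subset M$ and a constant $\Lambda_0>0$ such that
\begin{equation}\label{sub}
f\big(\lambda(\underline g^{-1}A_{\underline g}^{\tau,\alpha})\big)\geq\Lambda_0\psi
\quad\text{in }M\setminus K_0 .
\end{equation}
Then there is $u_\infty\in C^\infty(M)$ such that $g_\infty=e^{2u_\infty}g$ is complete and satisfies \eqref{main}.
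\end{theorem}

The proof in \cite{Y} exhausts $M$ by compact domains and solves a Dirichlet problem on each. This requires upper and lower barriers and a second derivative estimate at the boundary. The solutions are bounded from above by the complete metrics of Aviles--McOwen \cite{AM1}, or by fully nonlinear analogues of them. Separate interior estimates for the gradient and the Hessian are quoted from \cite{Y0}. Yuan's later papers \cite{Y1,Y2,Y3} weaken the hypotheses and produce a maximal solution, which we do not discuss. They rest on the Dirichlet problem with infinite boundary values. A related theorem of Duncan--Wang \cite{DW} also uses Dirichlet problems, the result of \cite{AM1}, and interior estimates proved elsewhere.

Our proof differs in three ways.
\begin{itemize}
\item \emph{There is no boundary value problem.} In the equation for $u$, the curvature of $g$ appears only as a given tensor $A$, and the analysis does not use its geometric origin. We double a compact domain and interpolate $A$ with the metric. By concavity of $f$, the subsolution survives on the resulting closed manifold.
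\item \emph{There is no auxiliary complete metric.} The upper bound is read off at a maximum point of $\eta e^u$, where $\eta$ is a cutoff function.
\item \emph{There is no separate gradient estimate.} One test function controls the first and second derivatives.
\end{itemize}
The only analytic results we quote are the Evans--Krylov theorem and linear elliptic theory. They are applied after the $C^2$ bound has been proved.

Several of the tools are borrowed. The algebra in Section \ref{sec2}, and the use of the trace inequality for the upper bound, come from \cite{Y0,Y}. The upper bound itself is of Keller--Osserman type \cite{K,O}. The continuity method for such equations on closed manifolds goes back to Gursky--Viaclovsky \cite{GV}. Local derivative estimates for uniformly elliptic conformal equations appear in \cite{GW,G,Y0}. The idea of obtaining the gradient and Hessian bounds from a single test function is due to S.~Chen \cite{C}, and exponential weights are the classical device for quadratic gradient terms \cite[Chapter 15]{GT}. Doubling is also standard. What we add is its use in place of the Dirichlet problem, and the short form of the estimates.

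Section \ref{sec2} fixes notation and checks uniform ellipticity. Section \ref{sec3} contains the local estimates and the existence result on closed manifolds. Theorem \ref{thm} is proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
We compute in orthonormal frames and sum over repeated indices. Subscripts on $u$ denote covariant derivatives, so $u_{ij}$ is the Hessian.

Let $\widehat\Gamma$ be the set of symmetric matrices $S$ with $\lambda(S)\in\Gamma$, and let $F(S)=f(\lambda(S))$. We use the standard facts that $\widehat\Gamma$ is an open convex cone, that $F$ is smooth and concave on it, and that the matrix $F^{ij}(S)=\partial F/\partial S_{ij}$ has eigenvalues $f_i(\lambda(S))$; see \cite[\S3]{CNS}. Homogeneity gives $F(S)=F^{ij}(S)S_{ij}$, and concavity then gives
\begin{equation}\label{support}
F(S')\leq F^{ij}(S)S'_{ij}\qquad\text{for }S,S'\in\widehat\Gamma .
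\end{equation}
By symmetry and normalization, $F^{ij}(I)=\delta_{ij}/n$. Taking $S'=I$, and then $S=I$, we get
\begin{equation}\label{two}
\sum_i f_i\geq1\ \text{ in }\Gamma,\qquad nF(S)\leq\tr S\ \text{ in }\widehat\Gamma .
\end{equation}

\subsection{The equation for the conformal factor}
For a smooth symmetric $(0,2)$-tensor $A$ on a Riemannian manifold, define
\[
V[u]=A+\alpha\Big(\frac{\tau-1}{n-2}\Delta u\,g-\nabla^2u+\frac{\tau-2}{2}|\nabla u|^2g+du\otimes du\Big).
\]
If $A=A_g^{\tau,\alpha}$, then $V[u]=A_{e^{2u}g}^{\tau,\alpha}$ by the formula for a conformal change, and \eqref{main} becomes
\begin{equation}\label{eq}
F(V[u])=\psi e^{2u},\qquad V[u]\in\widehat\Gamma .
\end{equation}
We shall study \eqref{eq} for arbitrary $A$. A solution is always understood to satisfy both conditions.

\subsection{Uniform ellipticity}
We first recall why a constant as in \eqref{pue} exists. Let $\kappa=\kappa_\Gamma$ and $\lambda_1\leq\dots\leq\lambda_n$. Symmetry and concavity give $f_1\geq\dots\geq f_n$ at $\lambda$, so $\vartheta_\Gamma=1/n$ works if $\kappa=0$. If $\kappa\geq1$, choose $\beta_i>0$ with $\mu=(-\beta_1,\dots,-\beta_\kappa,\beta_{\kappa+1},\dots,\beta_n)\in\Gamma$. By \eqref{support},
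\[
0<\sum_i f_i\mu_i\leq-\beta_1f_1+\beta f_{\kappa+1},\qquad
\beta:=\sum_{i>\kappa}\beta_i-\sum_{i=2}^{\kappa}\beta_i .
\]
Hence $\beta>0$, and \eqref{pue} holds with $\vartheta_\Gamma=\beta_1/(n\beta)$. This is the value given in \cite{Y}.

The hypothesis \eqref{tau} is used only through the next lemma.

\begin{lemma}\label{lem}
If \eqref{tau} holds, there is $\theta>0$ such that
\begin{equation}\label{ell}
\alpha\Big(\frac{\tau-1}{n-2}\sum_j f_j-f_i\Big)\geq\theta\sum_j f_j
\qquad\text{in }\Gamma,\text{ for every }i .
\end{equation}
\end{lemma}

\begin{proof}
If $\alpha=-1$, take $\theta=\frac{1-\tau}{n-2}$. Let $\alpha=1$. For each $i$, \eqref{pue} applies to at least $\kappa_\Gamma$ indices other than $i$, so $f_i\leq(1-\kappa_\Gamma\vartheta_\Gamma)\sum_jf_j$. Take $\theta=\frac{\tau-1}{n-2}-(1-\kappa_\Gamma\vartheta_\Gamma)$.
\end{proof}

Let $u$ solve \eqref{eq}, and evaluate $F^{ij}$ at $V[u]$. Put $\mathcal F=\sum_iF^{ii}\geq1$ and $p^{ij}=F^{ij}/\mathcal F$, a positive definite matrix of trace one. The linearization of $u\mapsto F(V[u])$ is $\mathcal FL$, where
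\begin{gather*}
Lv=a^{ij}v_{ij}+b^kv_k,\\
a^{ij}=\alpha\Big(\frac{\tau-1}{n-2}\delta_{ij}-p^{ij}\Big),\qquad
b^k=\alpha\big((\tau-2)u_k+2p^{kj}u_j\big).
\end{gather*}
By Lemma \ref{lem}, with $C$ depending only on $n$ and $\tau$,
\begin{equation}\label{coef}
\theta I\leq(a^{ij})\leq CI,\qquad |b|\leq C|\nabla u| .
\end{equation}
The identity $F^{ij}V_{ij}=F(V)$ reads
\begin{equation}\label{euler}
p^{ij}A_{ij}+a^{ij}u_{ij}+\tfrac12b^ku_k=\psi e^{2u}/\mathcal F .
\end{equation}
Finally, the second inequality in \eqref{two} gives
\begin{equation}\label{trace}
n\psi e^{2u}\leq\tr A+c_0\Big(\Delta u+\frac{n-2}{2}|\nabla u|^2\Big),
\qquad c_0=\frac{\alpha(n\tau+2-2n)}{n-2}.
\end{equation}
Here $c_0\geq n\theta>0$, by \eqref{ell} at $\lambda=(1,\dots,1)$.

\subsection{Higher regularity}\label{sec-EK}
We use the Evans--Krylov theorem \cite{E,Kr}, followed by the Schauder estimates, in the usual local form; see \cite[\S17.4 and Chapter 6]{GT}.

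\emph{Let $G(x,z,\xi,r)$ be smooth on an open set $\mathcal O$ of $2$-jets whose slices in the matrix variable $r$ are convex. Suppose that $G$ is concave in $r$ and that $(\partial G/\partial r_{ij})>0$. Let $u$ be a smooth solution of $G(x,u,Du,D^2u)=\phi(x)$ in a ball, with $2$-jet in a compact set $\mathcal K\subset\mathcal O$. Then on each smaller concentric ball every derivative of $u$ is bounded in terms of $G$, $\mathcal K$, the radii, and bounds for the derivatives of $\phi$.}

\section{Local estimates and existence of solutions on closed manifolds}\label{sec3}

In this section $(X,g)$ is an $n$-dimensional Riemannian manifold without boundary, $A$ is any smooth symmetric $(0,2)$-tensor on $X$, and $0<\psi\in C^\infty(X)$. We assume \eqref{ell}.

\subsection{Local estimates}

\begin{proposition}\label{local}
Let $U\subset X$ be open and relatively compact, and let $D\subset U$ be compact. For each $l\geq 0$, every smooth solution $u\geq0$ of \eqref{eq} in $U$ satisfies
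\[
\|u\|_{C^l(D)}\leq C .
\]
The constant depends only on $l,D,U,f,\tau,\alpha$, on $g$ and $A$ in $\overline U$, and on bounds in $U$ for $\psi$, $1/\psi$ and the derivatives of $\psi$.
\end{proposition}

\begin{proof}
Below, $c$, $C$ and $C_i$ are positive constants with this dependence. Take $\eta\in C_c^\infty(U)$ with $0\leq\eta\leq1$ and $\eta=1$ near $D$.

\smallskip
\emph{Step 1: the upper bound.} At a maximum point of $\eta e^u$,
\[
|\nabla u|=|\nabla\log\eta|\leq C\eta^{-1},\qquad
\Delta u\leq-\Delta\log\eta\leq C\eta^{-2}.
\]
By \eqref{trace}, $\eta^2e^{2u}\leq C$ at that point, and hence everywhere. Applying this to a second cutoff that equals $1$ on $\supp\eta$, we obtain
\[
0\leq u\leq C_0\quad\text{on }\supp\eta .
\]
From now on we work in $\supp\eta$, and write $w=1+|\nabla u|^2$ and $\Psi=\psi e^{2u}$.

\smallskip
\emph{Step 2: a quantity that controls two derivatives.} Let $\nu$ be the largest eigenvalue of $\nabla^2u$, and set
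\[
P=\nu+Bw ,
\]
where $B$ is a large constant. By \eqref{trace}, $\Delta u\geq-C_1w$, so $\nu\geq-C_1w$. If $B\geq C_1+1$, then $w\leq P$ and $\nu\leq P$. Every eigenvalue of $\nabla^2u$ is at least $\Delta u-(n-1)\nu\geq-(C_1+n-1)P$. Thus
\begin{equation}\label{P}
w\leq P,\qquad|\nabla^2u|\leq CP .
\end{equation}

Fix a point $x_0$ and an orthonormal basis there with $u_{11}(x_0)=\nu(x_0)$. Extend the basis by parallel transport along geodesics from $x_0$. Along each such geodesic, the derivatives of the components of a tensor are its covariant derivatives. In particular, the smooth function $u_{11}=\nabla^2u(e_1,e_1)$ satisfies $Lu_{11}=a^{ij}\nabla_{ij}u_{11}+b^k\nabla_ku_{11}$ at $x_0$, where the right side contains covariant derivatives of the tensor $\nabla^2u$.

Differentiate \eqref{eq} once in the direction $e_m$, and twice in the direction $e_1$. Use the concavity of $F$ in the second case, and divide by $\mathcal F$. At $x_0$ we get
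\begin{align*}
a^{ij}\nabla_mu_{ij}+b^ku_{km}&=\Psi_m/\mathcal F-p^{ij}\nabla_mA_{ij},\\
a^{ij}\nabla_{11}u_{ij}+b^k\nabla_{1}u_{1k}&\geq\Psi_{11}/\mathcal F-p^{ij}\nabla_{11}A_{ij}\\
&\qquad-\alpha\big((\tau-2)u_{k1}u_{k1}+2p^{ij}u_{i1}u_{j1}\big).
\end{align*}
Here $\mathcal F\geq1$, $|\Psi_m|\leq C\sqrt w$ and $|\Psi_{11}|\leq C(w+|\nabla^2u|)$. By the Ricci identities, permuting the indices changes a third derivative of $u$ by $O(|\nabla u|)$, and a fourth derivative by $O(|\nabla u|+|\nabla^2u|)$. Together with \eqref{coef}, this gives
\begin{align*}
Lw&=2a^{ij}u_{mi}u_{mj}+2u_m\big(a^{ij}\nabla_iu_{jm}+b^ku_{km}\big)\geq2\theta|\nabla^2u|^2-Cw,\\
Lu_{11}&\geq-C_2\big(|\nabla^2u|^2+w\big).
\end{align*}
Fix $B\geq C_1+1$ with $2\theta B\geq C_2+1$; this choice does not depend on $x_0$. Then $\widehat P=u_{11}+Bw$ satisfies $\widehat P\leq P$ near $x_0$, and
\begin{equation}\label{LP}
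\widehat P=P,\qquad L\widehat P\geq|\nabla^2u|^2-Cw\qquad\text{at }x_0 .
\end{equation}

\smallskip
\emph{Step 3: a comparison function.} By \eqref{euler} and \eqref{coef},
\[
Lu=\Psi/\mathcal F-p^{ij}A_{ij}+\tfrac12b^ku_k\geq-C_3w .
\]
Fix $N\geq1$ with $N\theta\geq C_3+1$, and let $h=2e^{NC_0}-e^{Nu}$. Then $1\leq h\leq C$, $|\nabla h|\leq C|\nabla u|$, and
\[
Lh=-Ne^{Nu}\big(Lu+Na^{ij}u_iu_j\big)\leq-|\nabla u|^2+C .
\]
On $\{\eta>0\}$, the function $\Phi=h\eta^{-2}$ therefore satisfies
\begin{equation}\label{LPhi}
\begin{aligned}
\frac{L\Phi}{\Phi}
&=\frac{Lh}{h}-\frac{4a^{ij}h_i\eta_j}{h\eta}-\frac{2L\eta}{\eta}+\frac{6a^{ij}\eta_i\eta_j}{\eta^2}\\
&\leq-2c|\nabla u|^2+\frac{C|\nabla u|}{\eta}+\frac{C}{\eta^2}
\ \leq\ -c|\nabla u|^2+\frac{C}{\eta^2}.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 4: the $C^2$ bound.} The continuous function $\eta^2P/h$ attains its positive maximum $m_0$ at a point $x_0$ with $\eta(x_0)>0$. Form $\widehat P$ at this point. Then $\widehat P-m_0\Phi$ has the local maximum $0$ at $x_0$, so $L\widehat P/P\leq L\Phi/\Phi$ there. By \eqref{LP}, \eqref{LPhi} and $w\leq P$,
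\[
\frac{|\nabla^2u|^2}{P}+c|\nabla u|^2\leq\frac{C}{\eta^2}\qquad\text{at }x_0 .
\]
It follows that, at $x_0$,
\[
P\leq|\nabla^2u|+Bw\leq C\eta^{-1}\sqrt P+C\eta^{-2}.
\]
Hence $\eta^2P\leq C$ at $x_0$, and $m_0\leq C$. By \eqref{P}, $\nabla u$ and $\nabla^2u$ are bounded on $\{\eta=1\}$.

\smallskip
\emph{Step 5: higher derivatives.} On $\{\eta=1\}$, the tensor $V[u]$ is now bounded and $F(V[u])\geq\inf_U\psi>0$. Since $F$ vanishes on $\partial\widehat\Gamma$, $V[u]$ stays in a fixed compact subset of $\widehat\Gamma$. The theorem in \S\ref{sec-EK}, applied in coordinate balls to $e^{-2u}F(V[u])=\psi$, gives the remaining bounds.
\end{proof}

\subsection{Existence on closed manifolds}

\begin{proposition}\label{closed}
Suppose that $X$ is closed, and that $A\in\widehat\Gamma$ and $F(A)\geq\psi$ on $X$. Then \eqref{eq} has a smooth solution $u\geq0$.
\end{proposition}

\begin{proof}
For $t\in[0,1]$, consider \eqref{eq} with $\psi$ replaced by
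\[
\psi_t=(1-t)F(A)+t\psi\leq F(A).
\]
For $t=0$, it is solved by $u=0$.

Every solution is nonnegative. Indeed, at a minimum point $du=0$ and $a^{ij}u_{ij}\geq0$, so \eqref{euler} and \eqref{support} give
\[
\psi_te^{2u}\geq F^{ij}A_{ij}\geq F(A)\geq\psi_t .
\]
Proposition \ref{local} with $D=U=X$ now bounds the solutions in every $C^l(X)$, uniformly in $t$. A limit of solutions again has $V[u]\in\widehat\Gamma$, because $F=0$ on $\partial\widehat\Gamma$. So the set of $t$ for which a smooth solution exists is closed.

This set is also open. The linearized operator $\mathcal FL-2\psi_te^{2u}$ is elliptic with a negative zeroth order coefficient. It is therefore an isomorphism $C^{2,1/2}(X)\to C^{0,1/2}(X)$, by the maximum principle and Schauder theory. The implicit function theorem gives solutions for nearby $t$, and these are smooth by elliptic regularity. Thus the set contains $t=1$.
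\end{proof}

\section{Proof of the main result}\label{sec4}

\subsection{Choice of the background metric}
Let $A=A_g^{\tau,\alpha}$. Since $\underline g$ is admissible and $K_0$ is compact, \eqref{sub} holds on all of $M$ with a smaller positive constant. Subtracting a constant from $\underline u$ changes neither $V[\underline u]$ nor completeness. We may therefore assume that $v=\underline u$ satisfies
\[
V[v]\in\widehat\Gamma,\qquad F(V[v])>\psi e^{2v},\qquad v>\underline u-1\qquad\text{in }M .
\]
These are open conditions on the $2$-jet of $v$. Smooth functions are dense in $C^2(M)$ for the strong topology, as one sees by mollifying the pieces of a locally finite partition of unity \cite[Chapter 2, \S2]{H}. So some $v\in C^\infty(M)$ satisfies all three conditions, and the third makes $e^{2v}g$ complete.

Problem \eqref{main} depends only on the conformal class. Replacing $g$ by $e^{2v}g$, we may assume that $g$ is smooth and complete and that
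\begin{equation}\label{norm}
A=A_g^{\tau,\alpha}\in\widehat\Gamma,\qquad F(A)\geq\psi\qquad\text{in }M .
\end{equation}

\subsection{Approximation by closed manifolds}
Exhaust $M$ by relatively compact open sets $M_k$ with smooth boundary and $\overline M_k\subset M_{k+1}$. For $k\geq2$, let $X_k$ be the double of $\overline M_k$. It is a closed manifold that contains $M_k$ as an open subset.

Choose $\chi_k\in C_c^\infty(M_k)$ with $0\leq\chi_k\leq1$ and $\chi_k=1$ on $M_{k-1}$. By a partition of unity, there is a smooth metric $g_k$ on $X_k$ that equals $g$ near $\supp\chi_k$. On $X_k$ define
\[
A_k=\chi_kA+(1-\chi_k)g_k,\qquad\psi_k=\chi_k\psi+(1-\chi_k).
\]
Take eigenvalues with respect to $g_k$. By \eqref{norm}, the convexity of $\widehat\Gamma$ and the concavity of $F$,
\[
A_k\in\widehat\Gamma,\qquad F(A_k)\geq\chi_kF(A)+(1-\chi_k)\geq\psi_k>0 .
\]
Proposition \ref{closed} gives a smooth solution $u_k\geq0$ of \eqref{eq} on $X_k$, for the data $(g_k,A_k,\psi_k)$. On $M_{k-1}$ these data equal $(g,A,\psi)$, so $u_k$ solves the original equation there.

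Apply Proposition \ref{local} on $(M,g)$, with $D=\overline M_j$ and $U=M_{j+1}$. For all $j$ and $l$, it bounds $u_k$ in $C^l(\overline M_j)$ uniformly in $k\geq j+2$. A diagonal subsequence converges smoothly on compact sets to a function $u_\infty\geq0$ with $F(V[u_\infty])=\psi e^{2u_\infty}$. The right side is positive, so $V[u_\infty]\in\widehat\Gamma$. Thus $g_\infty=e^{2u_\infty}g$ satisfies \eqref{main}. It is complete because $g_\infty\geq g$. This proves Theorem \ref{thm}. \qed

\begin{remark}
The proof also covers the sharp range of $\tau$ found in \cite{Y2}. Define $\varrho_\Gamma$ by $(1,\dots,1,1-\varrho_\Gamma)\in\partial\Gamma$, and let $\alpha=1$ and $\tau>1+(n-2)/\varrho_\Gamma$. Applying \eqref{support}, by continuity, to the permutations of this vector gives $\varrho_\Gamma f_i\leq\sum_jf_j$. So \eqref{ell} holds with $\theta=\frac{\tau-1}{n-2}-\varrho_\Gamma^{-1}$, and nothing else changes.
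\end{remark}

\end{document}
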